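\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Chev}{Chev}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ComCoAlg}{ComCoAlg}
\DeclareMathOperator{\coFact}{coFact}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\coFib}{coFib}
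\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\oX}{\mathring{X}}
\newcommand{\oZ}{\mathring{Z}}

\title{Skyscrapers and connectivity in chiral Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ho proved that Koszul duality for the $\otimes^\star$-monoidal structure on the Ran space of a smooth variety is an equivalence on sufficiently connective objects. We determine exactly where it is an equivalence between $\Lie^\star$-algebras and factorization co-algebras, on any scheme and with no connectivity or finiteness assumption. A $\Lie^\star$-algebra is recovered from its Chevalley complex if and only if the same is true of a single dg Lie algebra, the direct sum of its $!$-fibers at closed points. It follows that connectivity is needed only for skyscraper summands, and that for lisse objects on a smooth variety of positive dimension it is not needed at all. For objects that are not supported on the diagonal, we find the optimal connectivity bound.
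\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}
Quillen~\cite{Qui} showed that, in characteristic $0$, the Chevalley complex identifies connected dg Lie algebras with simply connected co-commutative dg co-algebras. Francis and Gaitsgory~\cite{FG}, extending work of Beilinson and Drinfeld~\cite{BD}, carried this duality over to sheaves on the Ran space of a scheme $X$. There are two tensor products of such sheaves. For the chiral one, Koszul duality is always an equivalence. For the convolution product $\otimes^\star$, one has only an adjunction
\begin{equation}\label{eq:adj}
\Chev:\Lie^\star(\Ran X)\rightleftarrows \ComCoAlg^\star(\Ran X):\Prim[-1].
\end{equation}
The functor $\Chev$ takes the subcategory $\Lie^\star(X)$ of Lie algebras supported on $X\subset\Ran X$ to the subcategory $\coFact^\star(X)$ of factorization co-algebras.

Write $\oX^I\subset X^I$ for the locus of pairwise distinct points. The following theorem is the basis of Ho's simplification of the proof of the Atiyah--Bott formula.

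\begin{thm}[{\cite[Theorem 3.3.3]{Ho}}]\label{thm:Ho}
Let $X$ be smooth of dimension $d$. Then \eqref{eq:adj} restricts to an equivalence between Lie algebras whose restriction to each $\oX^I$ lies in perverse degrees $\le -(d+1)|I|$ and co-algebras whose restriction to each $\oX^I$ lies in perverse degrees $\le -(d+1)|I|-1$. Under this equivalence, Lie algebras supported on $X$ correspond to factorization co-algebras.
\end{thm}

Since then, Koszul duality has been studied in general stable symmetric monoidal categories. Ching and Harper~\cite{CH} treat connected structured ring spectra. Heuts~\cite[Theorem 2.1]{Heu} shows that the unit of the adjunction is always the map from an algebra to the limit of its derived nilpotent quotients, and dually for the co-unit. This says which tower has to converge. It does not say for which sheaves on $\Ran X$ it converges, and we know of no improvement of the range in Theorem~\ref{thm:Ho}.

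\subsection{Prerequisites}
We use the formalism of sheaves on prestacks from~\cite{Gai}, as summarized in~\cite[\S2]{Ho}. What we need is recalled in \S\ref{sec:prelim}. Co-algebras are co-commutative, without co-unit, and are taken in the ordinary $\infty$-categorical sense. In the range of Theorem~\ref{thm:Ho} they agree with the ind-nilpotent co-algebras of~\cite{FG}, as is noted in~\cite{Ho}; see also Remark~\ref{rmk:indnilp}.

\subsection{What does this paper add?}
We call a Lie algebra \emph{complete} if the unit of Koszul duality is an equivalence on it, and a co-algebra \emph{co-complete} if the co-unit is. Complete Lie algebras and co-complete co-algebras form the largest subcategories on which Koszul duality is an equivalence.

Not every $\Lie^\star$-algebra is complete, because any dg Lie algebra can be placed at a closed point of $X$. We prove that closed points are the only source of failure. This reduces Koszul duality between $\Lie^\star(X)$ and $\coFact^\star(X)$ entirely to Koszul duality for chain complexes.

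\subsection{An outline of the results}
From now on $X$ is any separated scheme of finite type over an algebraically closed field $k$. Sheaves are arbitrary ind-constructible complexes with coefficients in a field $\Lambda$ of characteristic $0$.

\subsubsection{The exact range}
For $x\in X(k)$, the $!$-fiber $\fg_x$ of a $\Lie^\star$-algebra is a dg Lie algebra, and the $!$-fiber $\cA_x$ of a factorization co-algebra is a dg co-algebra. We call $\cA$ \emph{conilpotent} if the cohomology sheaves of $\cA|_X$ are exhausted by the kernels of the iterated co-multiplications (Definition~\ref{def:conil}). This holds for every ind-nilpotent co-algebra.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro-main}
\leavevmode
\begin{enumerate}[(a)]
\item An object $\fg\in\Lie^\star(X)$ is complete if and only if the dg Lie algebra $\bigoplus_{x\in X(k)}\fg_x$ is complete.
\item An object $\cA\in\coFact^\star(X)$ is co-complete if and only if it is conilpotent and $\cA_x\simeq\Chev L_x$ for a family of dg Lie algebras such that $\bigoplus_{x\in X(k)}L_x$ is complete.
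\end{enumerate}
The functors $\Chev$ and $\Prim[-1]$ are inverse equivalences between these two categories.
\end{thm}

It is not enough in (a) that each $\fg_x$ be complete; see \S\ref{sss:sum}.

\subsubsection{Skyscrapers}
The criterion can be verified under very weak assumptions on the underlying sheaf. Let $\delta_x$ be the skyscraper sheaf at $x$.

\begin{thm}[Theorem~\ref{thm:sky}]\label{thm:intro-sky}
Let $\fg\in\Lie^\star(X)$. If no $\delta_x[-q]$ with $q\ge0$ is a direct summand of the underlying sheaf, then $\fg$ is complete. In particular, $\Chev$ is fully faithful on $\Lie^\star$-algebras in perverse degrees $\le-1$.
\end{thm}

The bound $-1$ is optimal. It replaces the bound $-d-1$ of Theorem~\ref{thm:Ho}, and it is the same bound under which Ho proves that Verdier duality exchanges $\Chev$ and $\operatorname{coChev}$~\cite[Theorem 5.3.1]{Ho}.

\subsubsection{Lisse objects}
A complex on a smooth scheme is \emph{lisse} if its cohomology sheaves are filtered colimits of local systems. No boundedness is required.

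\begin{thm}[Theorem~\ref{thm:lisse}]\label{thm:intro-lisse}
Let $X$ be smooth without isolated points. Then $\Chev$ is an equivalence from all lisse $\Lie^\star$-algebras to all conilpotent factorization co-algebras with lisse restriction to $X$.
\end{thm}

For objects that are lisse along a stratification of an arbitrary $X$, the only further conditions are at the finitely many zero-dimensional strata.

\subsubsection{Objects not supported on the diagonal}
On all of $\Lie^\star(\Ran X)$ there is no criterion in terms of closed points (\S\ref{sss:noclosed}), and we do not describe all complete objects. We do determine the best connectivity bound.

\begin{thm}[Theorem~\ref{thm:top}]\label{thm:intro-top}
For any $X$, the adjunction \eqref{eq:adj} restricts to an equivalence between Lie algebras in degrees $\le-1$ and co-algebras in degrees $\le-2$, where degrees are measured on $!$-fibers as in \S\ref{sss:tstr}. If $X$ is smooth of dimension $d$, then Theorem~\ref{thm:Ho} holds with the perverse bounds $-d|I|-1$ and $-d|I|-2$. In both statements the bound on Lie algebras cannot be raised by $1$.
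\end{thm}

\subsection{A sketch of the method}
The functor $\Prim$ is the limit of a tower, and the problem is to control this limit. Ho does so by cohomological estimates. We use geometry to show that the transition maps on the error terms vanish.

A point that moves in a subvariety of positive dimension can be separated from copies of itself. We deduce that at such a point the fiber of a $\Lie^\star$-algebra is abelian, and the cohomology of a conilpotent factorization co-algebra is co-free. There the tower stabilizes after one step. Generic points can always move. What remains of the tower is therefore a sum of skyscrapers, whose limit can be computed in chain complexes.

\subsection{Relation to earlier work}
Theorem~\ref{thm:intro-lisse} is a theorem of Milnor--Moore type. Its model is the full faithfulness of the enveloping Hopf algebra functor, due to Gaitsgory and Rozenblyum~\cite[Chapter 6, Theorem 4.4.6]{GR} and reproved by Heine~\cite{Hei}. The topological counterpart of $\Chev$ on constant $\Lie^\star$-algebras is Knudsen's higher enveloping algebra~\cite{Knu}. An underived analogue for vertex bialgebras is due to Han, Li and Xiao~\cite{HLX}.

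Among our tools, Lemma~\ref{lem:hopf} is the classical argument of Hopf, in the dual form found in~\cite{MM}. Lemma~\ref{lem:fibseq} extends an observation of Iacono and Manetti~\cite[Lemma 2.1]{IM}. The functor $R_Y$ of \S\ref{sss:R} is Gaitsgory's operation of adding a unit~\cite[Part I]{Gai}. The plan of treating chain complexes first and then working on the strata $\oX^I$ follows~\cite{Ho}.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and collects the facts about sheaves and about Koszul duality that we use. We include proofs of those for which we have no convenient reference.

\subsection{Notation and conventions}

\subsubsection{}
Schemes are separated and of finite type over $k$. For a scheme $Y$, we let $\Shv(Y)$ be the ind-completion of the bounded constructible derived category. We work either in the classical topology, with $k=\mathbb C$, or with $\ell$-adic sheaves, with $\Lambda=\mathbb Q_\ell$ or $\overline{\mathbb Q}_\ell$ and $\ell$ invertible in $k$. Restrictions $F|_Z$ and fibers $F_y$ are always $!$-pullbacks. Unless stated otherwise, $\Shv(Y)$ carries the tensor product $\otimes^!$, whose unit is $\omega_Y$. Gradings are cohomological, and $\Hom$ is the mapping complex. We write $\Vect_K$ for complexes over a field $K$, and $\Vect=\Vect_\Lambda$.

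\subsubsection{}
For a co-algebra $C$, let $C^+$ be the result of adjoining a co-unit. Let $H$ be a co-algebra in graded vector spaces. Its primitives $P(H)$ are the kernel of the co-multiplication. It is \emph{conilpotent} if each element is killed by some iterated co-multiplication, and \emph{co-free} if it is isomorphic to $\Sym^{>0}(P)$ for a graded vector space $P$.

\subsection{Sheaves on schemes}

\subsubsection{The $t$-structure}\label{sss:tstr}
We use the Verdier dual of the standard $t$-structure. Thus a constructible $F$ lies in degrees $\le0$ (resp.\ $\ge0$) if and only if all $F_y$, $y\in Y(k)$, do. We extend it to $\Shv(Y)$ by filtered colimits and write $\cH^q$ for its cohomology sheaves. All $!$-pullbacks, and the product $\otimes^!$, are $t$-exact. The perverse $t$-structure is marked by a superscript $p$. If $e=\dim Y$, then
\[
\Shv(Y)^{\le0}\subset{}^p\Shv(Y)^{\le0}\subset\Shv(Y)^{\le e}.
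\]

\begin{lem}\label{lem:amp}
An object of $\Shv(Y)$ with vanishing cohomology sheaves is zero. Any product of objects of $\Shv(Y)^{\le0}$ lies in $\Shv(Y)^{\le3e}$.
\end{lem}
\begin{proof}
Let $G,G'$ be constructible perverse sheaves. The complex $\Hom(G,G')$ is dual to $C^*_c(Y,G\otimes\mathbb DG')$, so it lies in degrees $\le2e$. Hence $\Hom(G,F)\in\Vect^{\le2e}$ whenever $F$ is a product of objects of ${}^p\Shv(Y)^{\le0}$. In particular $\bigcap_n\Shv(Y)^{\le-n}=0$. Also $\bigcap_n\Shv(Y)^{\ge n}=0$, since the compact generators are bounded. This proves the first assertion.

Let $F$ be such a product, let $F'\to F$ be a map from a constructible complex, and let $q>2e$. By Beilinson's theorem~\cite{Bei}, the constructible derived category is the bounded derived category of perverse sheaves. Represent $F'$ by a bounded complex of perverse sheaves. The stupid truncation $\sigma^{\ge q}F'\to F'$ is surjective on the $q$-th perverse cohomology, and its composite to $F$ is null by the estimate above. As $F$ is a filtered colimit of such $F'$, its $q$-th perverse cohomology vanishes. So $F\in{}^p\Shv(Y)^{\le2e}$.
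\end{proof}

\subsubsection{Fibers at non-closed points}
Closed points do not detect ind-constructible sheaves. The following substitute for geometric points works in both sheaf theories.

An \emph{ultrapoint} of $Y$ is an ultrafilter $\xi$ on the set $Y(k)$. We identify principal ultrafilters with closed points and call the others \emph{non-closed}. For constructible $F$, put
\[
K_\xi=\colim_{U\in\xi}\prod_{y\in U}\Lambda,\qquad F_\xi=\colim_{U\in\xi}\prod_{y\in U}F_y\in\Vect_{K_\xi}.
\]
The ring $K_\xi$ is a field. The total dimension of $H^*(F_y)$ is bounded, so $F\mapsto F_\xi$ is symmetric monoidal and takes values in perfect complexes. It extends to a continuous, $t$-exact, symmetric monoidal functor $\Shv(Y)\to\Vect_{K_\xi}$.

If $Z\subset Y$ is locally closed and $Z(k)\in\xi$, then $F_\xi$ depends only on $F|_Z$. There is a smallest closed subset of $Y$ whose set of $k$-points belongs to $\xi$. It is irreducible, all its dense open subsets belong to $\xi$, and it has positive dimension if $\xi$ is non-closed.

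\begin{lem}\label{lem:cons}
If $F_\xi=0$ for all ultrapoints $\xi$, then $F=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:amp} we may assume that $F$ lies in the heart. Write $F=\colim F_\alpha$ with $F_\alpha$ constructible and in the heart. Fix $\alpha$, and let $N_\beta$ be the image of $F_\alpha\to F_\beta$. Suppose that no $N_\beta$ is zero. The sets $\{y:(N_\beta)_y\ne0\}$ are then non-empty and decreasing, so some ultrafilter $\xi$ contains them all. The finite-dimensional space $(F_\alpha)_\xi$ has non-zero image in every $(F_\beta)_\xi$, hence in $F_\xi$. This is a contradiction, so every map $F_\alpha\to F$ is zero.
\end{proof}

\subsubsection{Limits}
Fibers at closed points commute with limits, but other fibers need not. Call a tower $(M_n)$ of complexes \emph{steady} if the images
\[
I_n=\operatorname{im}\big(H^*(M_{n+1})\to H^*(M_n)\big)
\]
map isomorphically to one another.

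\begin{lem}\label{lem:lim}
Let $(F_n)$ be a tower in $\Shv(Y)$. Assume that either
\begin{enumerate}[(i)]
\item the tower $((F_n)_\xi)$ is steady for every $\xi$, or
\item $\Fib(F_n\to F_{n-1})\in\Shv(Y)^{\le-n}$ for all $n$.
\end{enumerate}
Then $(\lim F_n)_\xi\simeq\lim\,(F_n)_\xi$ for every $\xi$. In particular, $\lim F_n=0$ if all transition maps vanish on the cohomology of all fibers.
\end{lem}
\begin{proof}
Each tower $(\cH^qF_n)$ is isomorphic to a constant pro-object. This is clear in case (ii). In case (i) it is pro-isomorphic to the tower of images, whose transition maps are isomorphisms by Lemma~\ref{lem:cons}.

By Lemma~\ref{lem:amp}, sequential limits have bounded cohomological amplitude. Hence $\cH^q(\lim F_n)=\cH^q(\lim\tau^{[a,b]}F_n)$ for $a\ll q\ll b$. The tower $(\tau^{[a,b]}F_n)$ is pro-constant, because constant objects form a stable subcategory of the pro-category. Therefore $\cH^q(\lim F_n)\to(\cH^qF_n)_n$ is a pro-isomorphism. It remains one on each fiber, and the Milnor sequence gives the claim.
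\end{proof}

\subsubsection{The punctual part}
For $F\in\Shv(Y)$ consider the co-fiber sequence
\[
\pi F:=\bigoplus_{y\in Y(k)}\delta_y\otimes F_y\longrightarrow F\longrightarrow F^\circ.
\]
The fibers of $\pi F$ vanish at non-closed ultrapoints, and those of $F^\circ$ vanish at closed points.

\begin{lem}\label{lem:punct}
For each $y\in Y(k)$ let $(V_{n,y})_n$ be a tower in $\Vect$. Then $\lim_n\bigoplus_y\delta_y\otimes V_{n,y}$ vanishes in $\Shv(Y)$ if and only if $\lim_n\bigoplus_yV_{n,y}$ vanishes in $\Vect$.
\end{lem}
\begin{proof}
For constructible $G$, the complex of maps from $G$ to the first limit is $\lim_n\bigoplus_y(i_y^*G)^\vee\otimes V_{n,y}$. Taking $G=\Lambda_Y$ gives one implication. In general all $(i_y^*G)^\vee$ are retracts of a single perfect complex $W$, so this complex is a retract of $W\otimes\lim_n\bigoplus_yV_{n,y}$. This gives the other.
\end{proof}

\subsubsection{Lisse sheaves}
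Let $Z$ be smooth. We call $F\in\Shv(Z)$ \emph{lisse} if each $\cH^qF$ is a filtered colimit of objects $\mathcal L\otimes\omega_Z$, with $\mathcal L$ a local system of finite rank. In the heart, such objects are closed under kernels, co-kernels, extensions and filtered colimits. Hence lisse objects are closed under shifts, colimits and $\otimes^!$.

\subsection{The Ran space}

\subsubsection{}
The prestack $\Ran X$ classifies non-empty finite sets of points of $X$. The product $\otimes^\star$ on $\Shv(\Ran X)$ is $!$-pushforward along the union map. The restriction functors to the schemes $\oX^I$ preserve limits and colimits, and are jointly conservative. A sheaf is \emph{supported on $X$} if its restrictions to $\oX^I$ vanish for $|I|\ge2$; such sheaves form a copy of $\Shv(X)$.

A co-algebra $\cA$, with $A=\cA|_X$, is a \emph{factorization co-algebra} if co-multiplication induces equivalences
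\[
\cA|_{\oX^I}\simeq A^{\boxtimes I}|_{\oX^I}.
\]
In particular, a map of factorization co-algebras is an equivalence as soon as it is one over $X$. We use two known facts.
\begin{enumerate}[(i)]
\item The category $\Lie^\star(X)$ is equivalent to that of Lie algebras in $\Shv(X)$ for the usual tensor product $\otimes$~\cite[\S4.7]{Ho}.
\item If $\fg\in\Lie^\star(X)$, then $\Chev\fg\in\coFact^\star(X)$~\cite[Theorems 5.2.1 and 6.4.2]{FG}. The reason, valid for any $X$, is that the associated graded object $\Sym^{>0}(\fg[1])$ factorizes.
\end{enumerate}

\subsubsection{}\label{sss:R}
Let $Y$ be $\oX^I$ or $X^2$. Let $\Ran_Y$ classify a point $(x_i)$ of $Y$ together with a non-empty subset of $\{x_i\}$. It has projections $p$ to $Y$ and $q$ to $\Ran X$, and we put
\[
R_Y=p_!q^!:\Shv(\Ran X)\to\Shv(Y).
\]
For $Y=\oX^I$, the prestack $\Ran_Y$ is a finite disjoint union of copies of $Y$. For $Y=X^2$, it consists of three copies of $Y$ glued along the diagonal. So $p$ is pseudo-proper.

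A union of two sets is contained in $\{x_i\}$ exactly when both sets are. By base change, $R_Y$ is therefore symmetric monoidal from $\otimes^\star$ to $\otimes^!$. For $Y=X$ it is restriction to $X$. For $Y=\oX^I$ we write $R_I=R_Y$, and
\begin{equation}\label{eq:R}
R_I\cF=\bigoplus_{\emptyset\ne J\subset I}\pr_J^!\big(\cF|_{\oX^J}\big).
\end{equation}
The functor $R_I$ also preserves limits. The restriction of $R_{X^2}$ to $\oX^2$ is $R_{\{1,2\}}$.

The subset $\{x_i\}$ with $i$ fixed defines a section of $p$, and hence a monoidal natural transformation
\[
\iota_i:\pr_i^!(\cF|_X)\to R_Y\cF.
\]
Over $\oX^I$ it is the inclusion of the summand $J=\{i\}$. Over the diagonal of $X^2$, the maps $\iota_1$ and $\iota_2$ are the same equivalence.

\subsubsection{}
Let $\cA$ be a factorization co-algebra. The projections of $R_I\cA$ to the summands $J=\{i\}$ are maps of co-algebras. Together they give a map of co-algebras
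\begin{equation}\label{eq:fact}
(R_I\cA)^+\xrightarrow{\ \sim\ }(A^+)^{\boxtimes I}|_{\oX^I}.
\end{equation}
On the summand $J$ it is the factorization map, so it is an equivalence. It takes $\iota_i$ to the inclusion of the $i$-th factor. We use \eqref{eq:fact} only in the homotopy category.

\begin{defn}\label{def:conil}
A factorization co-algebra $\cA$ is \emph{conilpotent} if the graded co-algebra $\cH^*(\cA|_X)$ is the union of the kernels of its iterated co-multiplications. By Lemma~\ref{lem:cons}, this means that $H^*(\cA_\xi)$ is conilpotent for every ultrapoint $\xi$ of $X$.
\end{defn}

\subsection{Koszul duality}
Let $\cC$ be a presentable stable $\mathbb Q$-linear category with a symmetric tensor product that is continuous in each variable. If it has no unit, we adjoin one when quoting results.

\subsubsection{}
We recall the basic properties of $\Chev:\Lie(\cC)\to\ComCoAlg(\cC)$ from~\cite[Chapter 6]{GR}.
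\begin{enumerate}[(i)]
\item It preserves colimits and commutes with continuous symmetric monoidal functors. The functor $\Chev^+$ takes finite products to tensor products.
\item The co-algebra $\Chev L$ has an exhaustive increasing filtration $\Chev_{\le n}L$, compatible with co-multiplication, with graded pieces $\Sym^n(L[1])$. If $L$ is abelian, then $\Chev L=\Sym^{>0}(L[1])$.
\item As a functor to $\cC$, the shift $\Chev[-1]$ is left adjoint to the functor $\triv$ that forms abelian Lie algebras.
\item It takes the free Lie algebra on $V$ to the trivial co-algebra on $V[1]$.
\end{enumerate}
Its right adjoint is $\Prim[-1]$. By (iv), the underlying functor $\Prim:\ComCoAlg(\cC)\to\cC$ is right adjoint to the trivial co-algebra functor. The composite $L[1]\to\Prim\Chev L\to\Chev L$ is the inclusion of $\Chev_{\le1}L$. By (ii), $H^*(\Chev L)$ is conilpotent when $\cC=\Vect_K$.

By the triangle identities, $\Chev$ and $\Prim[-1]$ are inverse equivalences between complete Lie algebras and co-complete co-algebras. A retract of a complete Lie algebra is complete.

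\begin{thm}[Quillen; see {\cite[Theorem 3.1.1]{Ho} and \cite[\S14]{Heu}}]\label{thm:Quillen}
For a field $K$ of characteristic $0$, the functors $\Chev$ and $\Prim[-1]$ restrict to inverse equivalences between $\Lie(\Vect_K^{\le-1})$ and $\ComCoAlg(\Vect_K^{\le-2})$.
\end{thm}

\subsubsection{The Harrison tower}
Let $\mathsf S$ be the category of non-empty finite sets and surjections. A co-algebra $C$ defines a functor $C^{\otimes\bullet}:\mathsf S^{\op}\to\cC$. Functors from $\mathsf S^{\op}$ to rational vector spaces are right modules over the operad $\Com$. Let $\mathbf 1$ be the one that is $\mathbb Q$ on singletons and $0$ elsewhere.

Since $\Com$ is Koszul~\cite{GK}, there is a projective resolution $\cdots\to P_2\to P_1\to\mathbf 1$ in which $P_n$ is a summand of a finite sum of copies of the functor represented by an $n$-element set. Define
\[
T_n(C)=\Hom_{\mathsf S}\big([P_n\to\cdots\to P_1],\,C^{\otimes\bullet}\big)\in\cC.
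\]
Then $T_1(C)=C$, and the fiber of $T_n(C)\to T_{n-1}(C)$ is a retract of a finite sum of copies of $C^{\otimes n}[1-n]$. The functors $T_n$ commute with exact symmetric monoidal functors.

\begin{lem}\label{lem:tower}
We have $\Prim C\simeq\lim_nT_n(C)$. For a continuous symmetric monoidal functor $\Phi$, the comparison map $\Phi(\Prim C)\to\Prim(\Phi C)$ is the canonical map $\Phi(\lim T_nC)\to\lim\Phi(T_nC)$.
\end{lem}
\begin{proof}
For non-unital commutative algebras $B$ in a presentably symmetric monoidal stable category, the left adjoint of the trivial algebra functor is the relative composition product $\mathbf 1\circ_{\Com}B$. This is the co-end $\mathbf 1\otimes_{\mathsf S}B^{\otimes\bullet}$.

Given $V\in\cC$, choose a small stable subcategory $\cC_0$, closed under tensor products and retracts, that contains $V$ and $C$. Apply the previous paragraph in $\operatorname{Ind}(\cC_0^{\op})$, where $C$ is an algebra and the co-end is the colimit of the objects $T_n(C)$. We obtain
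\[
\Maps_{\ComCoAlg(\cC)}(\triv V,C)\simeq\lim_n\Maps_\cC(V,T_nC),
\]
naturally in $V$, in $C$ and in $\cC$. Both assertions follow.
\end{proof}

\subsubsection{}\label{sss:mate}
Suppose that the comparison map is an equivalence for $C$. Then $\Phi$ takes the co-unit of $C$ to the co-unit of $\Phi C$. If $C=\Chev L$, it also takes the unit of $L$ to the unit of $\Phi L$. This always applies to fibers at closed points.

For a Lie algebra $L$, put
\[
G_n(L)=\coFib\big(L[1]\to T_n(\Chev L)\big).
\]
Then $L$ is complete if and only if $\lim_nG_n(L)=0$.

\section{The case of chain complexes}
In this section $\cC=\Vect_K$ for a field $K$ of characteristic $0$. We show that the Harrison tower stabilizes after one step in two situations. The uniformity of this statement is what will allow us to pass to sheaves. We then give two ways to recognize the objects that occur.

\subsection{Stabilization of the tower}

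\begin{lem}\label{lem:ss}
Let $\cdots\to M_2\to M_1\to M_0=0$ be a tower of complexes, and let $E^n=H^*(\Fib(M_n\to M_{n-1}))$. Suppose that the complex $E^1\to E^2\to\cdots$ formed by the connecting maps is exact except at $E^1$, where its kernel is $P$. Then the tower is steady, and each $I_n$ maps isomorphically onto $P\subset H^*(M_1)$.
\end{lem}
\begin{proof}
Write $u:E^n\to H^*(M_n)$ and $\partial:H^*(M_n)\to E^{n+1}$ for the maps of the long exact sequences. The differential is $d=\partial u$, and $I_n=\ker\partial$. In particular $I_1=P$.

An element of the kernel of $I_{n+1}\to I_n$ has the form $u(e)$ with $e\in E^{n+1}$ and $de=0$. Then $e=de'$, so $u(e)=u\partial u(e')=0$. Given $a\in I_n$, lift it to $b\in H^*(M_{n+1})$. Then $d(\partial b)=0$, so $\partial b=de$ for some $e\in E^{n+1}$. The class $b-u(e)$ lies in $I_{n+1}$ and lifts $a$.
\end{proof}

\subsubsection{}
For $M_n=T_n(C)$, the complex $E^\bullet$ is the Harrison complex $\Har(H)=\Hom_{\mathsf S}(P_\bullet,H^{\otimes\bullet})$ of the graded co-algebra $H=H^*(C)$. Its kernel at the first term is $P(H)$. It has two classical properties.
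\begin{enumerate}[(H1)]
\item If $H$ is co-free, then $\Har(H)$ is exact except at the first term.
\item If $H^+$ is the restricted tensor product of co-algebras $H_a^+$, then the split injection $\bigoplus_a\Har(H_a)\to\Har(H)$ is a quasi-isomorphism.
\end{enumerate}
For (H1), the functor $(\Sym^{>0}P)^{\otimes\bullet}$ is the sum over $N$ of the injective functors $I\mapsto(\prod_{\mathsf S([N],I)}P^{\otimes N})^{\Sigma_N}$, and each $P_n$ is finitely generated. For (H2), note that $\Har$ commutes with filtered colimits, so we may assume that there are finitely many $H_a$, all finite-dimensional. The dual statement says that derived indecomposables take coproducts of augmented commutative algebras to direct sums, which holds because they form a left adjoint.

\begin{lem}\label{lem:cofree}
\leavevmode
\begin{enumerate}[(a)]
\item A dg Lie algebra $L$ for which $H^*(L[1])\to H^*(\Chev L)$ is injective is equivalent to an abelian one.
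\item If $L$ is abelian, the transition maps of the tower $(G_n(L))$ vanish on cohomology. In particular $L$ is complete.
\item Let $C$ be a dg co-algebra with $H^*(C)$ co-free. Then $(T_nC)$ is steady, $H^*(\Prim C)$ maps isomorphically onto $P(H^*C)$, the Lie algebra $\Prim[-1](C)$ is abelian, and $C$ is co-complete.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose a retraction of complexes $\Chev L\to L[1]$. It is adjoint to a map of Lie algebras $L\to\triv L$, which is the identity on underlying complexes.

(b) By (H1) and Lemma~\ref{lem:ss}, the space $H^*(L[1])$ maps isomorphically onto $I_n\subset H^*(T_n\Chev L)$. So $H^*(G_nL)=H^*(T_n\Chev L)/I_n$, and the claim follows from the definition of $I_n$.

(c) The first two assertions follow from (H1), Lemma~\ref{lem:ss} and the Milnor sequence. Put $L=\Prim[-1](C)$. The composite $L[1]\to\Chev L\to C$ is the canonical map $\Prim C\to C$, so it is injective on cohomology. By (a), $L$ is abelian. On cohomology, the co-unit is then a map between co-free co-algebras that is bijective on primitives. Such a map is an isomorphism.
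\end{proof}

\begin{lem}\label{lem:kunneth}
Let $C_a\to C$ be maps of dg co-algebras. Suppose that $H^*(C)^+$ is the restricted tensor product of the $H^*(C_a)^+$, and that the maps induce the inclusions of the factors. Then the transition maps of the tower
\[
\coFib\Big(\bigoplus_aT_n(C_a)\to T_n(C)\Big)
\]
vanish on cohomology.
\end{lem}
\begin{proof}
By (H2), the complex $E^\bullet$ of this tower is $\Har(H^*C)/\bigoplus_a\Har(H^*C_a)$ and is exact. Apply Lemma~\ref{lem:ss} with $P=0$.
\end{proof}

\begin{cor}\label{cor:sum}
A direct sum $\bigoplus_aL_a$ of dg Lie algebras, with the componentwise bracket, is complete if and only if $\lim_n\bigoplus_aG_n(L_a)=0$. In particular, finite products of complete dg Lie algebras are complete.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:kunneth} to the maps $\Chev L_a\to\Chev(\bigoplus_aL_a)$. It shows that $\bigoplus_aG_n(L_a)\to G_n(\bigoplus_aL_a)$ becomes an equivalence in the limit.
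\end{proof}

\subsection{Two recognition lemmas}

\begin{lem}\label{lem:hopf}
Let $H$ be a conilpotent graded co-algebra. Suppose that there is a map of co-unital co-algebras $\mu:H^+\otimes H^+\to H^+$ with $\mu(a\otimes1)=a=\mu(1\otimes a)$. Then $H$ is co-free.
\end{lem}
\begin{proof}
Let $P=P(H)$. A graded linear retraction $H\to P$ lifts to a map of co-algebras $\rho:H\to\Sym^{>0}(P)$. This map is injective, since $H$ is conilpotent and $\rho$ is injective on primitives.

Given homogeneous $p_1,\dots,p_n\in P$, multiply them using $\mu$, with any bracketing, to get $a\in H$. Since $\mu$ is a unital map of co-algebras, the co-multiplication $H\to H^{\otimes m}$ kills $a$ for $m>n$. For $m=n$ it sends $a$ to $\sum_\sigma\pm p_{\sigma(1)}\otimes\dots\otimes p_{\sigma(n)}$, with the Koszul signs. So $\rho(a)=p_1\cdots p_n$ modulo $\Sym^{<n}(P)$. By induction on $n$, the map $\rho$ is surjective.
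\end{proof}

\begin{defn}
A dg Lie algebra is \emph{split} if it is equivalent to the product of an abelian Lie algebra and a Lie algebra in degrees $\le-1$. A dg co-algebra $C$ is \emph{split} if $C^+\simeq\Sym(V)\otimes D^+$ for a complex $V$ and a co-algebra $D$ in degrees $\le-2$.
\end{defn}

A direct sum of split Lie algebras is split. A split Lie algebra is complete, by Theorem~\ref{thm:Quillen}, Lemma~\ref{lem:cofree}(b) and Corollary~\ref{cor:sum}. By Theorem~\ref{thm:Quillen} again, the split co-algebras are exactly the Chevalley complexes of split Lie algebras.

\begin{lem}\label{lem:fibseq}
Let $L\to\fh\to\fk$ be a fiber sequence of dg Lie algebras. If $H^q(L)\to H^q(\fh)$ is zero for all $q\ge0$, then $L$ is split.
\end{lem}
\begin{proof}
The loop object $\Omega\fk$ is abelian. Indeed, it is the tensor product of $\fk$ with the reduced cochains of the circle, which are equivalent to $K[-1]$ with zero multiplication. It acts on $L$ through a map of Lie algebras
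\[
\Omega\fk\times L\simeq L\times_\fh L\to L.
\]
On underlying complexes, this map is the connecting map $\fk[-1]\to L$ on the first factor and the identity on the second.

By assumption, the connecting map is surjective on $H^{\ge0}$. Choose a map of complexes $V\to\fk[-1]$ such that $H^*(V)$ maps isomorphically onto $H^{\ge0}(L)$. The truncation $\tau^{\le-1}L$ is a Lie algebra mapping to $L$. The composite
\[
\triv(V)\times\tau^{\le-1}L\to\Omega\fk\times L\to L
\]
is a map of Lie algebras and a quasi-isomorphism.
\end{proof}

\section{The optimal connectivity bound on the Ran space}
This section proves Theorem~\ref{thm:intro-top}. We begin with a statement about supports that needs no connectivity, and that will be used again in \S\ref{sec:main}.

\subsection{Primitives of a factorization co-algebra}

\begin{prop}\label{prop:supp}
For every $\cA\in\coFact^\star(X)$, the sheaf $\Prim\cA$ is supported on $X$.
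\end{prop}
\begin{proof}
Let $|I|\ge2$ and $A=\cA|_X$. Since $R_I$ is monoidal, \eqref{eq:R} gives
\[
\coFib\Big(\bigoplus_{i\in I}T_n(\pr_i^!A)\to T_n(R_I\cA)\Big)\simeq\bigoplus_{|J|\ge2}\pr_J^!\big(T_n(\cA)|_{\oX^J}\big).
\]
By \eqref{eq:fact}, Lemma~\ref{lem:kunneth} applies to the fiber of the left side at any ultrapoint of $\oX^I$. So the transition maps of the summand $T_n(\cA)|_{\oX^I}$ vanish on the cohomology of all fibers. By Lemma~\ref{lem:lim}, its limit $(\Prim\cA)|_{\oX^I}$ is zero.
\end{proof}

Thus \eqref{eq:adj} always restricts to an adjunction between $\Lie^\star(X)$ and $\coFact^\star(X)$.

\subsection{The bound}
We say that a sheaf on $\Ran X$ lies in degrees $\le a$ if its restriction to each $\oX^I$ does, for the $t$-structure of \S\ref{sss:tstr}.

\begin{thm}\label{thm:top}
The functors $\Chev$ and $\Prim[-1]$ are inverse equivalences
\[
\Lie^\star(\Ran X)^{\le-1}\simeq\ComCoAlg^\star(\Ran X)^{\le-2},
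\]
under which Lie algebras supported on $X$ correspond to factorization co-algebras. If $X$ is smooth of pure dimension $d$, they restrict to an equivalence between the objects whose restrictions to all $\oX^I$ lie in perverse degrees $\le-d|I|-1$ and $\le-d|I|-2$, respectively.
\end{thm}
\begin{proof}
By \eqref{eq:R}, a sheaf $\cF$ lies in degrees $\le a$ if and only if all $R_I\cF$ do. The Chevalley filtration then shows that $\Chev$ takes degrees $\le-1$ to degrees $\le-2$.

Let $\cA$ be a co-algebra in degrees $\le-2$. The fiber of $T_n(R_I\cA)\to T_{n-1}(R_I\cA)$ lies in degrees $\le-2n+n-1=-n-1$. Since $R_I$ preserves limits, Lemma~\ref{lem:lim}(ii) shows that the monoidal functor $(R_I(-))_\xi$ commutes with $\Prim$ on $\cA$, for every ultrapoint $\xi$ of $\oX^I$. These functors are jointly conservative and detect degrees. So Theorem~\ref{thm:Quillen} and \S\ref{sss:mate} show that $\Prim\cA$ lies in degrees $\le-2$ and that the unit and co-unit are equivalences. The assertion about factorization follows from Proposition~\ref{prop:supp}.

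For a smooth scheme $Y$ of dimension $e$, put $\mathcal P^{\le a}={}^p\Shv(Y)^{\le a-e}\subset\Shv(Y)^{\le a}$. Pullback along smooth maps by $(-)^!$ preserves these subcategories. Moreover $\mathcal P^{\le a}\otimes^!\mathcal P^{\le b}\subset\mathcal P^{\le a+b}$, because the diagonal of $Y$ has codimension $e$. The perverse conditions of the theorem therefore say that $R_I\fg\in\mathcal P^{\le-1}$ and $R_I\cA\in\mathcal P^{\le-2}$ for all $I$.

These conditions are respected by $\Chev$, by its filtration. If $R_I\cA\in\mathcal P^{\le-2}$, then each $T_n(R_I\cA)$ lies in $\mathcal P^{\le-2}$. The fiber of $R_I\Prim\cA\to T_n(R_I\cA)$ lies in degrees $\le-n$, hence in $\mathcal P^{\le-2}$ for large $n$. So they are respected by $\Prim[-1]$ as well.
\end{proof}

\subsubsection{Optimality}\label{sss:sl2}
The Lie algebra $\fsl_2$, placed in degree $0$, is not complete. Indeed, $H^*(\Chev\fsl_2)=\Lambda[3]$ is co-free, so $\Prim[-1]\Chev\fsl_2\simeq\Lambda[2]$ by Lemma~\ref{lem:cofree}(c).

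The sheaf $\omega_{\Ran X}$ is a commutative algebra for $\otimes^\star$, so $\fsl_2\otimes\omega_{\Ran X}$ is a Lie algebra. It lies in degree $0$, and in perverse degree $-d|I|$ on $\oX^I$ when $X$ is smooth. Its fiber at a closed point of $X$ is $\fsl_2$, so it is not complete by \S\ref{sss:mate}. This finishes the proof of Theorem~\ref{thm:intro-top}.

\section{Fibers at movable points}
We now come to the geometric input. We show that at a point that can move, the fibers of $\Lie^\star$-algebras and of factorization co-algebras are as simple as possible.

\subsection{The statement}

\begin{defn}\label{def:mov}
An ultrapoint $\xi$ of $X$ is \emph{movable} for $F\in\Shv(X)$ if there is a smooth connected locally closed $Z\subset X$ of positive dimension, with $Z(k)\in\xi$, such that either
\begin{enumerate}[(i)]
\item every dense open subset of $Z$ belongs to $\xi$, or
\item $F|_Z$ is lisse.
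\end{enumerate}
\end{defn}

A non-closed ultrapoint is movable for every $F$: take for $Z$ the smooth locus of the smallest reduced closed subscheme that belongs to $\xi$.

\begin{thm}\label{thm:mov}
\leavevmode
\begin{enumerate}[(a)]
\item If $\fg\in\Lie^\star(X)$ and $\xi$ is movable for $\fg$, then $\fg_\xi$ is abelian.
\item If $\cA\in\coFact^\star(X)$ is conilpotent and $\xi$ is movable for $\cA|_X$, then $H^*(\cA_\xi)$ is co-free.
\end{enumerate}
\end{thm}

We fix $Z$ and $\xi$ as in Definition~\ref{def:mov} for the rest of the section.

\subsection{Specialization to the diagonal}
Let $n\ge2$. Let $j:\oZ^n\to Z^n$ be the open embedding and $\Delta:Z\to Z^n$ the diagonal. For $G\in\Shv(Z^n)$ and $M\in\Shv(\oZ^n)$, write
\[
G_\xi=(\Delta^!G)_\xi,\qquad\Psi(M)=(j_!M)_\xi.
\]
The identity of $j^!G$ is adjoint to a map $j_!j^!G\to G\otimes^!j_!\omega$, which induces
\[
\kappa:\Psi(j^!G)\to G_\xi\otimes\Psi(\omega).
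\]
The composite of $\kappa$ with the map induced by $j_!\omega\to\omega$ is the co-unit $\Psi(j^!G)\to G_\xi$.

\begin{lem}\label{lem:spec}
\leavevmode
\begin{enumerate}[(a)]
\item The complex $\Psi(\omega)$ lies in degrees $\le0$, and $H^0(\Psi(\omega))\to K_\xi$ is an isomorphism.
\item Let $G=F_1\boxtimes\dots\boxtimes F_n$ with $F_i\in\Shv(Z)$. In case (ii) of Definition~\ref{def:mov}, assume that the $F_i$ are lisse. Then $\kappa$ is an equivalence. Consequently $\Psi(j^!G)\to G_\xi$ is surjective on cohomology.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The closed fibers of $j_!\omega$ are dual to the stalks of $j_*\Lambda$, which lie in degrees $\ge0$. Since $\dim Z>0$, the open subset $\oZ^n$ is dense in the smooth scheme $Z^n$. So $\Lambda\to R^0j_*\Lambda$ is an isomorphism.

(b) Suppose first that the $F_i$ are constructible and lisse. Then $j_!j^!G\to G\otimes^!j_!\omega$ is an equivalence: its Verdier dual is the projection formula for $j_*$ and a complex with locally constant cohomology.

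In general, $\coFib(\kappa)$ is exact and continuous in each $F_i$. In case (i) we may therefore assume that the $F_i$ are constructible, and shrink $Z$ until they are lisse. In case (ii), continuity lets us assume that the $F_i$ are bounded above. The functor $j_!$ is right $t$-exact, being left adjoint to $j^!$. So $\coFib(\kappa)$ lies in degrees $\le1+\sum a_i$ if $F_i$ lies in degrees $\le a_i$. By truncating from below, we may then assume that the $F_i$ are bounded, hence that they lie in the heart, and finally that they are constructible.

The last assertion follows from (a).
\end{proof}

\subsection{Lie algebras}

\begin{proof}[Proof of Theorem~\ref{thm:mov}(a)]
By Lemma~\ref{lem:cofree}(a), it suffices to show that $(\Chev_{\le n-1}\fg)_\xi\to(\Chev_{\le n}\fg)_\xi$ is injective on cohomology for all $n\ge2$. Equivalently, the attaching map $\Sym^n(\fg[1])[-1]\to\Chev_{\le n-1}\fg$ must vanish on the cohomology of the fiber at $\xi$.

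Let $\ins_n:X^n\to\Ran X$ be the canonical map and put $F=\fg[1]^{\boxtimes n}[-1]\in\Shv(X^n)$. The source of the attaching map is a retract of $\ins_{n!}F$. So it is enough to treat an arbitrary map $f:\ins_{n!}F\to\Chev_{\le n-1}\fg$. Let
\[
f':F\to(\Chev_{\le n-1}\fg)|_{X^n}
\]
be its adjoint. The preimage of $X\subset\Ran X$ in $X^n$ is the diagonal. By base change, $f|_X$ is the restriction of $f'$ to the diagonal.

The sheaf $\Chev_{\le n-1}\fg$ is built from tensor products of fewer than $n$ sheaves supported on $X$. So it vanishes on $\oX^n$. With $G=F|_{Z^n}$, the composite
\[
j_!j^!G\to G\xrightarrow{\ f'\ }(\Chev_{\le n-1}\fg)|_{Z^n}
\]
is therefore null. By Lemma~\ref{lem:spec}(b), the first arrow is surjective on the cohomology of the fiber at $\xi$. Hence the second is zero there.
\end{proof}

\subsection{Co-algebras}

\begin{proof}[Proof of Theorem~\ref{thm:mov}(b)]
We construct a multiplication on $H^+$, where $H=H^*(\cA_\xi)$, and apply Lemma~\ref{lem:hopf}. Take $n=2$ and work with co-unital co-algebras in homotopy categories.

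Let $M$ be such a co-algebra on $\oZ^2$. Since $j^!$ is monoidal and $j_!$ is its fully faithful left adjoint, $j_!M$ has a unique co-algebra structure extending that of $M$. A map from $j_!M$ to a co-algebra is a map of co-algebras if and only if its restriction to $\oZ^2$ is. In particular, $\kappa$ is a map of co-algebras whenever $G$ is a co-algebra.

Put $A=\cA|_Z$ and $B=(R_{X^2}\cA)|_{Z^2}$, so that $\Delta^!B=A$. By \eqref{eq:fact} we have $j^!(A^+\boxtimes A^+)\simeq j^!B^+$. By adjunction, we obtain a map of co-algebras
\[
m:j_!j^!(A^+\boxtimes A^+)\to B^+.
\]
Take the cohomology of its fiber at $\xi$ and use Lemma~\ref{lem:spec}(b). This gives a map of graded co-algebras
\[
H^+\otimes H^+\otimes E\to H^+,\qquad E=H^*(\Psi(\omega)).
\]
By Lemma~\ref{lem:spec}(a), $E$ lies in degrees $\le0$, and $E^0$ is spanned by an element $e$ of co-unit $1$. This element is group-like for degree reasons. Evaluation at $e$ gives a map of co-algebras $\mu:H^+\otimes H^+\to H^+$.

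It remains to check that $\mu$ is unital. The restriction of $m$ to $j_!j^!(A^+\boxtimes\omega)$ is the composite
\[
j_!j^!(A^+\boxtimes\omega)\to A^+\boxtimes\omega\xrightarrow{\ \iota_1\ }B^+,
\]
because the two maps agree over $\oZ^2$. On the diagonal, $\iota_1$ is the identity of $A^+$. By naturality of $\kappa$, we get $\mu(a\otimes1)=a$. The same argument with $\iota_2$ gives $\mu(1\otimes a)=a$.
\end{proof}

\section{Removing the connectivity assumption}\label{sec:main}
We prove Theorem~\ref{thm:intro-main}, and deduce Theorems~\ref{thm:intro-sky} and~\ref{thm:intro-lisse} from it. The section ends with examples that mark the limits of these results.

\subsection{The exact range}

\begin{thm}\label{thm:main}
Let $X$ be any scheme.
\begin{enumerate}[(a)]
\item An object $\fg\in\Lie^\star(X)$ is complete if and only if $\bigoplus_{x\in X(k)}\fg_x$ is complete.
\item An object $\cA\in\coFact^\star(X)$ is co-complete if and only if it is conilpotent and $\cA_x\simeq\Chev L_x$ for dg Lie algebras $L_x$ such that $\bigoplus_{x\in X(k)}L_x$ is complete.
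\end{enumerate}
The functors $\Chev$ and $\Prim[-1]$ are inverse equivalences between these two categories. Moreover, for $\cA$ as in (b) and any ultrapoint $\xi$ of $X$, we have $(\Prim\cA)_\xi\simeq\Prim(\cA_\xi)$.
\end{thm}

\begin{proof}
(a) By Proposition~\ref{prop:supp}, both $\fg$ and $\Prim[-1]\Chev\fg$ are supported on $X$. So $\fg$ is complete if and only if $\lim_nF_n=0$, where $F_n=G_n(\fg)|_X$. Note that $(F_n)_\xi=G_n(\fg_\xi)$.

At a non-closed $\xi$, the Lie algebra $\fg_\xi$ is abelian by Theorem~\ref{thm:mov}(a). By Lemma~\ref{lem:cofree}(b), the transition maps of $(F_n^\circ)$ vanish on the cohomology of the fiber at $\xi$. At closed points the fibers of $F_n^\circ$ are zero. Lemma~\ref{lem:lim} gives $\lim F_n^\circ=0$, and therefore
\[
\lim_nF_n\simeq\lim_n\pi F_n=\lim_n\bigoplus_{x\in X(k)}\delta_x\otimes G_n(\fg_x).
\]
By Lemma~\ref{lem:punct}, this vanishes if and only if $\lim_n\bigoplus_xG_n(\fg_x)$ does. By Corollary~\ref{cor:sum}, that happens if and only if $\bigoplus_x\fg_x$ is complete.

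(b) Put $\fg=\Prim[-1](\cA)$, which lies in $\Lie^\star(X)$ by Proposition~\ref{prop:supp}. Suppose that $\cA$ is co-complete. Then $\fg$ is complete and $\cA\simeq\Chev\fg$. So $\cA$ is conilpotent, and by (a) we may take $L_x=\fg_x$.

Conversely, suppose that $\cA$ satisfies the stated conditions, and let $F_n=T_n(\cA)|_X$. We claim that for every ultrapoint $\xi$ of $X$, the co-algebra $\cA_\xi$ is co-complete and the map
\begin{equation}\label{eq:compare}
(\lim F_n)_\xi\to\lim\,(F_n)_\xi=\Prim(\cA_\xi)
\end{equation}
is an equivalence.

Let $\xi=x$ be closed. Then \eqref{eq:compare} is always an equivalence. The Lie algebra $L_x$ is a retract of $\bigoplus_xL_x$, so it is complete, and $\cA_x$ is co-complete.

Let $\xi$ be non-closed. Then $H^*(\cA_\xi)$ is co-free by Theorem~\ref{thm:mov}(b). By Lemma~\ref{lem:cofree}(c), $\cA_\xi$ is co-complete and the tower $((F_n)_\xi)$ is steady. As this holds for all non-closed $\xi$, the tower $(F_n^\circ)$ is steady at every ultrapoint. Lemma~\ref{lem:lim} gives
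\[
(\lim F_n^\circ)_\xi\simeq\lim\,(F_n^\circ)_\xi\simeq\lim\,(F_n)_\xi.
\]
It remains to see that $(\lim\pi F_n)_\xi=0$. The co-fiber of the map
\[
\bigoplus_x\delta_x\otimes L_x[1]\to\lim_n\bigoplus_x\delta_x\otimes T_n(\Chev L_x)=\lim_n\pi F_n
\]
is $\lim_n\bigoplus_x\delta_x\otimes G_n(L_x)$. It vanishes by Corollary~\ref{cor:sum} and Lemma~\ref{lem:punct}. So $\lim\pi F_n$ is a direct sum of skyscrapers, and its fiber at $\xi$ is zero. This proves the claim.

By the claim and \S\ref{sss:mate}, the co-unit $\Chev\fg\to\cA$ is an equivalence on all fibers over $X$. By Lemma~\ref{lem:cons}, it is an equivalence over $X$. Both sides are factorization co-algebras, so it is an equivalence.

The statement about inverse equivalences follows from the triangle identities and Proposition~\ref{prop:supp}. The last statement is \eqref{eq:compare}.
\end{proof}

\subsection{Skyscrapers}

\begin{thm}\label{thm:sky}
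Let $X$ be any scheme.
\begin{enumerate}[(a)]
\item The functor $\Chev$ is an equivalence from $\Lie^\star$-algebras whose closed fibers are all split to conilpotent factorization co-algebras whose closed fibers are all split. All these objects are complete, respectively co-complete.
\item Let $\fg\in\Lie^\star(X)$ and $x\in X(k)$. If no $\delta_x[-q]$ with $q\ge0$ is a direct summand of the sheaf $\fg$, then $\fg_x$ is split.
\end{enumerate}
In particular, $\fg$ is complete if the hypothesis of (b) holds for all $x$. This is the case when $\fg$ lies in perverse degrees $\le-1$.
\end{thm}
\begin{proof}
(a) Direct sums of split Lie algebras are split, hence complete, and $\Chev$ identifies split Lie algebras with split co-algebras. So this follows from Theorem~\ref{thm:main}.

(b) View $\fg$ as a Lie algebra for the usual tensor product on $\Shv(X)$. Let $i$ be the inclusion of $x$, and $j$ the inclusion of its complement. The functor $j_*$ is lax monoidal, so we have a fiber sequence of Lie algebras
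\[
\mathfrak f\to\fg\to j_*j^*\fg.
\]
The sheaf underlying $\mathfrak f$ is $\delta_x\otimes\fg_x$, and $\mathfrak f_x\to\fg_x$ is an equivalence of Lie algebras. On sheaves supported at $x$, the monoidal functors $i^*$ and $(-)_x$ agree, since both are inverse to $V\mapsto\delta_x\otimes V$. Applying $i^*$ therefore gives a fiber sequence of dg Lie algebras
\[
\fg_x\to i^*\fg\to i^*j_*j^*\fg,
\]
whose first map is the canonical map $i^!\fg\to i^*\fg$.

A class in $H^q(i^!\fg)$ is a map $\delta_x[-q]\to\fg$, and a linear form on $H^q(i^*\fg)$ is a map $\fg\to\delta_x[-q]$. So $H^q(i^!\fg)\to H^q(i^*\fg)$ is non-zero exactly when $\delta_x[-q]$ is a direct summand of $\fg$. Lemma~\ref{lem:fibseq} now shows that $\fg_x$ is split.

Finally, $\delta_x[-q]$ lies in perverse degree $q$, which gives the last assertion.
\end{proof}

\subsection{Lisse objects}
Fix a finite stratification of $X$ by smooth connected locally closed subschemes $X_\alpha$, and let $\Sigma\subset X(k)$ be the set of zero-dimensional strata. Call $F\in\Shv(X)$ \emph{stratified} if each $F|_{X_\alpha}$ is lisse.

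\begin{thm}\label{thm:lisse}
The functors $\Chev$ and $\Prim[-1]$ are inverse equivalences between
\begin{enumerate}[(i)]
\item stratified $\fg\in\Lie^\star(X)$ such that $\fg_x$ is complete for each $x\in\Sigma$, and
\item conilpotent $\cA\in\coFact^\star(X)$ such that $\cA|_X$ is stratified and $\cA_x$ is co-complete for each $x\in\Sigma$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:intro-lisse} is the case in which the strata are the connected components of $X$ and $\Sigma$ is empty.

\begin{proof}
Let $\fg$ be as in (i). By Theorem~\ref{thm:mov}(a), $\fg_x$ is abelian for $x\notin\Sigma$. So $\bigoplus_x\fg_x$ is a finite product of complete Lie algebras, and $\fg$ is complete by Corollary~\ref{cor:sum} and Theorem~\ref{thm:main}. The Chevalley filtration shows that $(\Chev\fg)|_X$ is stratified. Hence $\Chev\fg$ lies in (ii).

Let $\cA$ be as in (ii). For $x\notin\Sigma$, Theorem~\ref{thm:mov}(b) and Lemma~\ref{lem:cofree}(c) give $\cA_x\simeq\Chev L_x$ with $L_x$ abelian. For $x\in\Sigma$ the same holds with $L_x$ complete. As before, $\bigoplus_xL_x$ is complete. By Theorem~\ref{thm:main}, $\cA$ is co-complete, and $\fg=\Prim[-1](\cA)$ has complete closed fibers.

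It remains to show that $\fg$ is lisse on each stratum $X_\alpha$ of positive dimension. At every ultrapoint $\xi$ of $X_\alpha$, the co-algebra $H^*(\cA_\xi)$ is co-free and $\fg_\xi[1]\simeq\Prim(\cA_\xi)$. By Lemma~\ref{lem:cofree}(c), $H^*(\fg_\xi[1])$ maps isomorphically onto the primitives of $H^*(\cA_\xi)$. By Lemma~\ref{lem:cons}, $\cH^*(\fg[1]|_{X_\alpha})$ is the kernel of the co-multiplication of $\cH^*(\cA|_{X_\alpha})$. This kernel is lisse.
\end{proof}

\subsection{Examples and remarks}

\subsubsection{The degree bound for skyscrapers}
The $\Lie^\star$-algebra $\delta_x\otimes\fsl_2$ is perverse. It is not complete, by \S\ref{sss:sl2} and Theorem~\ref{thm:main}. So the bound in Theorem~\ref{thm:intro-sky} is optimal on every non-empty $X$. In contrast, on a smooth $X$ without isolated points, the constant $\Lie^\star$-algebra $L\otimes\Lambda_X$ is complete for every dg Lie algebra $L$, including $\fsl_2$.

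\subsubsection{The direct sum is needed}\label{sss:sum}
Let $\dim X>0$. Choose distinct points $x_1,x_2,\dots$, and finite-dimensional nilpotent Lie algebras $L_m$ of class $m$, placed in degree $0$. Put $\fg=\bigoplus_m\delta_{x_m}\otimes L_m$.

Each $L_m$ is complete. Indeed, its cochain algebra is a finite-dimensional minimal Sullivan algebra, so its derived indecomposables are its generators; dualizing gives $\Prim\Chev L_m\simeq L_m[1]$.

The sum $L=\bigoplus_mL_m$ is not complete. By~\cite[Theorem 2.1]{Heu}, its unit is the map to the limit of its derived nilpotent quotients. The $H^0$ of this limit surjects onto the classical pro-nilpotent completion of $L$, whereas $L$ does not. So $\fg$ is not complete, although all its closed fibers are.

\subsubsection{The support condition is needed}\label{sss:noclosed}
Let $X$ be an irreducible curve. Let $\mathcal E$ be the colimit, over dense open $U\subset X$, of the $*$-extensions of $\omega_{\Ran U}$ to $\Ran X$. This is a commutative algebra for $\otimes^\star$, and we put $\fg=\fsl_2\otimes\mathcal E$. All fibers of $\fg$ at closed points of $\Ran X$ vanish.

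At a non-closed ultrapoint $\xi$ of $X$ we have $\fg_\xi=\fsl_2\otimes K_\xi$. Thus $H^*(\Chev\fg_\xi)$ is co-free for every ultrapoint of $X$. By Lemmas~\ref{lem:cofree}(c) and~\ref{lem:lim}, the fiber of the unit of $\fg$ at $\xi$ is the unit of $\fg_\xi$. This is not an equivalence for non-closed $\xi$. So Theorem~\ref{thm:main}(a) does not extend to $\Lie^\star(\Ran X)$.

\begin{rmk}\label{rmk:indnilp}
Our statements about completeness and full faithfulness also hold when $\Chev$ is regarded as a functor to ind-nilpotent co-algebras. By~\cite[Proposition 2.6]{Heu}, the units of the two adjunctions agree provided that all abelian Lie algebras in the ambient category are complete. In characteristic $0$ this is the case by~\cite[Chapter 6, Theorem 4.4.6]{GR}; see also~\cite{Hei}. Our descriptions of essential images concern ordinary co-algebras.
\end{rmk}

\end{document}
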